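# Local valuations on convex bodies without covariance assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hug and Schneider classified the weakly continuous, locally defined, isometry covariant tensor measures on the normal bundles of convex bodies. We remove the covariance assumption, and we also treat measures defined only on $\mathbb R^n$. Every continuous local measure-valued map on convex bodies becomes, after mollification, the integral of a smooth form over the normal cycle, up to volume terms. This gives a complete classification for every compact group transitive on the sphere and every finite-dimensional representation. It also characterizes the tensorial curvature measures of Hug and Weis, and leads to proofs of two conjectures of Schuhmacher and Wannerer.

## 1. Introduction

Let $n\ge2$ and $m=n-1$. Let $\mathcal K^n$ be the space of convex bodies in $\mathbb R^n$, let $\Sigma=\mathbb R^n\times\mathbb S^{n-1}$, and let $\pi:\Sigma\to\mathbb R^n$ be the projection. The normal bundle of $K$ is $\operatorname{Nor}K\subset\Sigma$. Measures are complex Radon measures, not necessarily finite. The real versions of Theorems A–C follow by taking real parts.

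**Definition.** A *curvature measure* is a map $\Phi$ from $\mathcal K^n$ to measures on $\mathbb R^n$ such that:

- **(C)** $K\mapsto\Phi(K,\varphi):=\int\varphi\,d\Phi(K)$ is continuous for every continuous $\varphi$ with compact support;
- **(L)** if $U\subset\mathbb R^n$ is open and $K\cap U=L\cap U$, then $\Phi(K)=\Phi(L)$ on $U$.

A *support measure* is a map $\Gamma$ from $\mathcal K^n$ to measures on $\Sigma$ such that $\Gamma(K)$ is concentrated on $\operatorname{Nor}K$, (C) holds, and (L) holds with equality on $\pi^{-1}U$. Vector-valued versions are defined componentwise.

No invariance and no additivity is assumed.

### 1.1 Known results

Let $\mathbb T^p$ be the space of symmetric $p$-tensors and $Q$ the metric tensor. A $\mathbb T^p$-valued map $\Phi$ of either kind is *isometry covariant* if
$$\Phi(\vartheta K,\vartheta\beta)=\vartheta\,\Phi(K,\beta),\qquad \Phi(K+t,\beta+t)=\sum_{r=0}^p\Phi_r(K,\beta)\,t^r$$
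for $\vartheta\in O(n)$ and $t\in\mathbb R^n$, with some $\Phi_r(K,\beta)\in\mathbb T^{p-r}$.

Hug and Schneider [HS1, Theorem 2.3] classified the isometry covariant support measures under a stronger locality axiom: $\Gamma(K,\eta)$ depends only on $\eta\cap\operatorname{Nor}K$, for each Borel set $\eta$. A basis is given by the generalized local Minkowski tensors $Q^l\phi_k^{r,s,j}$ with
$$2l+2j+r+s=p,\quad 0\le k\le m,\quad j\in\{0,1\},\quad j=0\text{ if }k\in\{0,m\}. \tag{1}$$
They later treated $SO(n)$ in place of $O(n)$ [HS2].

Less is known for curvature measures. Schneider [S] characterized the nonnegative motion invariant ones, and Schuhmacher and Wannerer [SW] removed nonnegativity. Saienko [Sa] classified translation invariant tensor-valued ones under the assumption that they come from smooth forms. Characterizing the tensorial curvature measures of Hug and Weis [HW] without smoothness is stated as an open problem in [SW]. That paper also makes two conjectures on translation invariant curvature measures, recalled in Theorem D, and proves them in degrees $0$ and $n-2$.

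Knoerr obtained integral representations for local functionals on convex functions that are polynomial under the addition of affine functions [K2, K3]. He deduced a structure theorem for translation invariant *area* measures, which live on $\mathbb S^{n-1}$ [K4]. The functionals that arise below are not polynomial in this sense.

### 1.2 New results

For a Euclidean space $E$, let $\operatorname{Min}_d(E)$ be the span of the $d\times d$ minors, viewed as functions of a self-adjoint operator on $E$. The empty minor is $1$. Put $\operatorname{Min}(E)=\bigoplus_d\operatorname{Min}_d(E)$. A *symbol* is a smooth section $P(x,u,S)$ of the vector bundle over $\Sigma$ with fibre $\operatorname{Min}(u^\perp)$.

A *smooth body* is a convex body with $C^\infty$ boundary of positive curvature. We write $\nu$ for its outer normal and $S_x$ for its shape operator. Each symbol determines a unique support measure $\Theta_P$ (see §2.1) such that, for smooth bodies,
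$$\Theta_P(K,\varphi)=\int_{\partial K}\varphi(x,\nu(x))\,P(x,\nu(x),S_x)\,d\mathcal H^m(x).\tag{2}$$
These support measures are called *smooth*. A curvature measure is *smooth* if
$$\Phi(K)=a_0\,dx+\mathbf 1_K\,a\,dx+\pi_*\Theta_P(K)\tag{3}$$
with $a_0,a\in C^\infty(\mathbb R^n)$ and a symbol $P$.

The affine group $\operatorname{Aff}$ acts on $\Sigma$ by $g(x,u)=(gx,g_0^{-\top}u/|g_0^{-\top}u|)$, where $g_0$ is the linear part of $g$. It acts on curvature and support measures by $(g\Phi)(K)=g_*\Phi(g^{-1}K)$. For a closed subgroup $G$ with left Haar measure $dg$ and $\rho\in C_c^\infty(G)$, put
$$\rho*\Phi=\int_G\rho(g)\,g\Phi\,dg .$$

**Theorem A (no symmetry).** *Let $G\subset\operatorname{Aff}$ be a closed subgroup transitive on $\Sigma$, and let $\rho\in C_c^\infty(G)$. For every curvature measure or support measure $\Phi$, the convolution $\rho*\Phi$ is smooth.*

*Consequently, the curvature (support) measures are exactly the limits of sequences of smooth ones. Here convergence means that $\Phi_i(K,\varphi)\to\Phi(K,\varphi)$ locally uniformly in $K$, for each $\varphi$.*

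**Theorem B (arbitrary covariance).** *Let $G$ be as in Theorem A.*

1. *A curvature or support measure whose $G$-orbit spans a finite-dimensional space is smooth.*
2. *Let $G=\mathbb R^n\rtimes H$, where $H\subset O(n)$ is closed and transitive on $\mathbb S^{n-1}$. Let $H_e$ be the stabilizer of a unit vector $e$, and let $(W,\tau)$ be a continuous finite-dimensional representation of $G$. Then the $W$-valued support measures with $\Gamma(gK,g\eta)=\tau(g)\Gamma(K,\eta)$ are smooth, and $\Theta_P\mapsto P(0,e,\cdot)$ maps them isomorphically onto*
$$\big(\operatorname{Min}(e^\perp)\otimes W\big)^{H_e}.$$
*For curvature measures there are two further summands $W^H$, given by $a(0)$ and $a_0(0)$.*

Transitivity of $H$ is necessary. Otherwise, multiplying a classical support measure by continuous $H$-invariant functions of $u$ gives an infinite-dimensional space of invariant support measures, not all of them smooth.

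**Theorem C (tensorial curvature measures).** *The space of isometry covariant curvature measures whose values are finite $\mathbb T^p$-valued measures has the basis*
$$Q^l\phi_k^{r,s,j}(K,\beta\times\mathbb S^{n-1})\ \text{ with indices as in (1)},\qquad Q^l\int_{K\cap\beta}x^r\,dx\ \text{ with }2l+r=p .$$

A support measure is determined by its marginal on $\mathbb R^n$ (§2.3). So Theorem C contains the theorem of Hug and Schneider, and our proof does not use their classification. The analogous question for polytopes without continuity [HW] is not addressed here.

Following [SW], let $\operatorname{Curv}_k$ be the space of translation invariant curvature measures with finite values that satisfy $\Phi(tK,t\beta)=t^k\Phi(K,\beta)$ for $t>0$. It carries the topology of uniform convergence of $\Phi(K,\varphi)$ for $K$ in bounded sets and $\varphi$ in compact subsets of $C_0(\mathbb R^n)$. Let $\operatorname{Curv}_k^\pm$ be the $\pm1$-eigenspace of $-\mathrm{Id}$. Let $Z_k^\pm\subset\operatorname{Curv}_k^\pm$ be the subspace where $\Phi(K,\mathbb R^n)=0$ for all $K$.

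**Theorem D (Conjectures 1.2 and 1.3 of [SW]).** *Let $0\le k\le n-2$.*

1. *The smooth elements are dense in $\operatorname{Curv}_k$.*
2. *$Z_k^\pm$ has no closed $GL(n,\mathbb R)$-invariant subspaces other than $0$ and itself.*

The main new ingredient is a packing argument (§4, Step 3). One can fit about $r^{-m}$ affine copies of a $C^{1,1}$ boundary cap of radius $r$ onto a single convex set. A uniform bound on total variation then forces the mollified measure to be absolutely continuous. This reduces the problem to paraboloids.

Mollifying by a group action is standard in valuation theory since Alesker's work. The oscillation argument in Step 4 comes from the theory of null Lagrangians [BCO].

## 2. Preliminaries

### 2.1 Symbols and the normal cycle

We use the following standard facts about the normal cycle $N(K)$, the current of integration over the oriented Lipschitz manifold $\operatorname{Nor}K$; see [HS1, §4] and [SW, §2.1].

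- For a smooth $m$-form $\omega$ on $\Sigma$, the map $(K,\varphi)\mapsto\int_{N(K)}\varphi\,\omega$ is a support measure and a valuation.
- The mass of $N(K)$ is locally bounded in $K$.
- $N(gK)=\operatorname{sgn}(\det g_0)\,g_*N(K)$ for $g\in\operatorname{Aff}$.

Where $\partial K$ is $C^{1,1}$, the normal cycle is parametrized by $x\mapsto(x,\nu(x))$. Hence this support measure satisfies (2) with
$$P_\omega(x,u,S)=\omega_{(x,u)}\big((b_1,Sb_1),\dots,(b_m,Sb_m)\big),$$
where $(b_i)$ is a positively oriented orthonormal basis of $u^\perp$.

In the corresponding coordinates, the monomials $dx_I\wedge du_{I'}$ give exactly the minors of $S$, up to sign. So $\omega\mapsto P_\omega$ is a surjective bundle map, and it has a smooth right inverse independent of $x$. This proves that $\Theta_P$ exists. It is unique because smooth bodies are dense in $\mathcal K^n$. Locally uniform convergence of symbols implies convergence of $\Theta_P(K)$ in total variation, locally uniformly in $K$.

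Every triple $(x,u,S)$ with $S>0$ is realized by an ellipsoid. Thus $a_0,a,P$ in (3) are determined by $\Phi$.

The kernel of $\omega\mapsto P_\omega$ consists of the covectors that vanish on all tangent spaces of normal bundles of ellipsoids. It is therefore invariant under $\omega\mapsto\operatorname{sgn}(\det g_0)(g^{-1})^*\omega$. So the symbols are the sections of an $\operatorname{Aff}$-homogeneous vector bundle, and $g\Theta_P=\Theta_{gP}$.

### 2.2 A uniform bound

A curvature measure $\Phi$ extends to all closed convex sets $K$, including $\emptyset$ and $\mathbb R^n$. Given an open ball $U$, choose a convex body $K'\subset\overline U$ with $K'\cap U=K\cap U$, and put $\Phi(K)=\Phi(K')$ on $U$. One can take $K\cap\overline U$, or a point of $\partial U$ if that set is empty. By (L) this is consistent, and (L) continues to hold.

If finite convex functions $f_i$ on $\mathbb R^m$ converge locally uniformly to $f$, then the intersections of their epigraphs with large balls converge. Hence $\Phi(\operatorname{epi}f_i,\varphi)\to\Phi(\operatorname{epi}f,\varphi)$.

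The bodies contained in $\overline U$ form a compact set. By (C) and the Banach–Steinhaus theorem, $|\Phi(K)|(U)$ is bounded independently of $K$. So for compact $C\subset\mathbb R^n$ and $D\subset\operatorname{Aff}$,
$$\sup\big\{|(g\Phi)(K)|(C):\ g\in D,\ K\text{ closed and convex}\big\}<\infty.\tag{4}$$

By (4) and (C), the function $(g\Phi)(K,\varphi)=\Phi(g^{-1}K,\varphi\circ g)$ is jointly continuous on $\operatorname{Aff}\times\mathcal K^n$. Therefore $\rho*\Phi$ is a curvature measure. If $(\rho_i)$ is an approximate identity, then $\rho_i*\Phi\to\Phi$ in the sense of Theorem A. The same arguments apply to support measures.

### 2.3 Reduction to curvature measures

If $\Gamma$ is a support measure, then $\pi_*\Gamma$ is a curvature measure, and $\pi_*$ commutes with $\operatorname{Aff}$. The map $\Gamma\mapsto\pi_*\Gamma$ is injective, because $\pi$ is injective on $\operatorname{Nor}K$ for smooth bodies.

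If $\pi_*\Gamma$ has the form (3), then $a_0=a=0$, since $\pi_*\Gamma(K)$ is concentrated on $\partial K$. Hence $\Gamma=\Theta_P$. It therefore suffices to prove smoothness statements for curvature measures.

## 3. A lemma on minors

The following algebraic fact is known (compare [BCO, K1]). We include a proof.

**Lemma 1.**

1. *Let $R$ be a continuous function on the positive semidefinite $m\times m$ matrices such that*
$$R(A+\xi\xi^\top)+R(A-\xi\xi^\top)=2R(A)\quad\text{whenever }A-\xi\xi^\top\ge0 .$$
*Then $R\in\operatorname{Min}(\mathbb R^m)$.*
2. *Under $(T\cdot R)(A)=R(T^\top AT)$, the space $\operatorname{Min}_d(\mathbb R^m)$ is an irreducible $GL(m,\mathbb C)$-module with highest weight $(2^d,0^{m-d})$. Exponents in weights denote repetition.*

*Proof.* Choose a basis of the symmetric matrices consisting of matrices $\xi\xi^\top$. In the resulting coordinates, $R$ is separately affine on every box in the positive definite cone. So $R$ is locally a polynomial, and hence a single polynomial by connectedness.

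Thus $R$ lies in the space $\mathcal N$ of polynomials whose second derivative vanishes in every direction $\xi\xi^\top$. This condition is polynomial in $\xi$, so it also holds for complex $\xi$. Hence $\mathcal N$ is a finite-dimensional polynomial representation of $GL(m,\mathbb C)$. By multilinearity of the determinant in its columns,
$$\text{for fixed $A$, each minor of }A+\xi\xi^\top\text{ is an affine function of the matrix }\xi\xi^\top.\tag{5}$$
So $\operatorname{Min}_d\subset\mathcal N$, and it is a submodule by the Cauchy–Binet formula.

Let $R\in\mathcal N$ be a highest weight vector of weight $\lambda_1\ge\dots\ge\lambda_m$. Then $R(T^\top T)=R(\mathrm{Id})\prod T_{ii}^{\lambda_i}$ for upper triangular $T$. By Cholesky factorization, $R(\mathrm{Id})\neq0$, and $\lambda$ determines $R$ up to a factor.

On positive diagonal matrices, $R(A)=R(\mathrm{Id})\prod A_{ii}^{\lambda_i/2}$. This is affine in each $A_{ii}$, so $\lambda=(2^d,0^{m-d})$ for some $d$. Thus $R$ is a multiple of the $d$th leading principal minor. Both assertions now follow from complete reducibility. ∎

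## 4. Proof of Theorem A for the affine group

Fix a curvature measure $\Phi$. For $\rho\in C_c^\infty(\operatorname{Aff})$ and $h\in\operatorname{Aff}$, put $\Psi_\rho=\rho*\Phi$ and $\rho^h(g)=\rho(hg)$. Left invariance of Haar measure gives
$$\Psi_\rho(hK)=h_*\Psi_{\rho^h}(K).\tag{6}$$

We use the following observation twice.

**Lemma 2.** *Let $\rho\mapsto\mu_\rho$ be a linear map from $C_c^\infty(\operatorname{Aff})$ to measures on $\mathbb R^N$. Suppose that $|\mu_\rho|(C)\le c_{C,D}\|\rho\|_\infty$ whenever $C,D$ are compact and $\operatorname{supp}\rho\subset D$. Suppose also that $\mu_\rho(\,\cdot+t)=\mu_{\rho^{s_t}}$ for a smooth map $t\mapsto s_t\in\operatorname{Aff}$ with $s_0=\mathrm{id}$. Put $\rho_\alpha=\partial_t^\alpha\rho^{s_t}|_{t=0}$.*

*Then $\mu_\rho$ has a smooth density. Its $C^l$ norm on a given compact set is at most $c\max_{|\alpha|\le l+N+1}\|\rho_\alpha\|_\infty$, where $c$ depends on the map $\mu$ only through the constants $c_{C,D}$.*

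*Proof.* Differentiating at $t=0$ gives $\partial^\alpha\mu_\rho=\mu_{\rho_\alpha}$ as distributions. So all derivatives of $\mu_\rho$ are measures with the corresponding bounds. Apply the Sobolev embedding theorem. ∎

### Step 1. Volume terms and passage to functions

The sets $\emptyset$ and $\mathbb R^n$ are fixed by translations. By (4), (6) and Lemma 2,
$$\Psi_\rho(\emptyset)=a_0\,dx,\qquad \Psi_\rho(\mathbb R^n)=(a_0+a)\,dx$$
with smooth $a_0$ and $a$. By (L), the curvature measure
$$\Psi'_\rho(K):=\Psi_\rho(K)-a_0\,dx-\mathbf 1_Ka\,dx$$
is the restriction of $\Psi_\rho(K)$ to $\partial K$.

Write $x=(y,z)\in\mathbb R^m\times\mathbb R$. For a finite convex function $f$ on $\mathbb R^m$, let $\mu_\rho(f)$ be the image of $\Psi'_\rho(\operatorname{epi}f)$ under $(y,z)\mapsto y$. This measure is linear in $\rho$ and depends locally on $f$. By §2.2, it is vaguely continuous in $f$. It satisfies the bound required in Lemma 2, uniformly for locally uniformly bounded families of $f$.

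Let $\mathcal J=\mathbb R^m\times\mathbb R\times\mathbb R^m$, and put $Jf(y)=(y,f(y),\nabla f(y))\in\mathcal J$. For $\zeta=(y_0,z_0,v_0)\in\mathcal J$ define $h_\zeta\in\operatorname{Aff}$ by
$$h_\zeta(y,z)=(y+y_0,\ z+z_0+\langle v_0,y\rangle).$$
It maps $\operatorname{epi}f$ to the epigraph of
$$(h_\zeta f)(y)=z_0+\langle v_0,y-y_0\rangle+f(y-y_0).$$
By (6),
$$\mu_\rho(h_\zeta f)(\,\cdot+y_0)=\mu_{\rho^{h_\zeta}}(f).\tag{7}$$

### Step 2. Quadratic functions

For $A\ge0$, let $q_A(y)=\frac12\langle Ay,y\rangle$. This function is fixed by $s_t=h_{Jq_A(t)}$ for every $t\in\mathbb R^m$. By (7) and Lemma 2, $\mu_\rho(q_A)$ has a smooth density. Let $\ell_A(\rho)$ be its value at $0$.

For $A$ bounded and $\rho$ supported in a fixed compact set, Lemma 2 gives $|\ell_A(\rho)|\le c\|\rho\|_{C^{m+1}}$. For fixed $\rho$ and bounded $A$, the densities are locally bounded in $C^1$. They also depend vaguely continuously on $A$. By the Arzelà–Ascoli theorem, $A\mapsto\ell_A(\rho)$ is continuous. Consequently
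$$F(\zeta,A):=\ell_A(\rho^{h_\zeta})$$
is jointly continuous, and it is smooth in $\zeta$ for each $A$.

Let $q$ be a convex polynomial of degree at most two with Hessian $A$. Then $q=h_{Jq(y)}q_A$ for every $y$. So (7) gives
$$\mu_\rho(q)=F(Jq(y),A)\,dy.\tag{8}$$

### Step 3. The packing argument

**Claim.** *If $f$ is convex with globally Lipschitz gradient, then $\mu_\rho(f)$ is absolutely continuous.*

By the differentiation theorem for Radon measures, it suffices to show that
$$\limsup_{r\to0}r^{-m}|\mu_\rho(f)|(B_r(y_0))<\infty$$
at every point $y_0$. By (7), after changing $\rho$ we may assume that $y_0=0$ and
$$0\le f(y)\le\tfrac M2|y|^2\quad\text{for all }y,$$
with some $M>0$.

Put $q(y)=M|y|^2$ and $s_w=h_{Jq(w)}$. Then $(s_wf)(y)=q(y)-M|y-w|^2+f(y-w)$, so
$$q(y)-M|y-w|^2\ \le\ (s_wf)(y)\ \le\ q(y)-\tfrac M2|y-w|^2 .$$
The grid $\mathcal G_r=3r\mathbb Z^m\cap[0,1]^m$ has at least $(3r)^{-m}$ points. Define the convex function
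$$f_r=\max_{w\in\mathcal G_r}s_wf .$$
Let $w\ne w'$ be grid points and $|y-w|<r$. Then $|y-w'|>2r$, and hence
$$(s_{w'}f)(y)\le q(y)-2Mr^2<(s_wf)(y).$$
Thus $f_r=s_wf$ on $B_r(w)$.

Let $U_r=B_r(0)\times(-1,1)$. For small $r$, this open set contains the graph of $f$ over $B_r(0)$. The sets $s_wU_r$, $w\in\mathcal G_r$, are disjoint, and they lie in a compact set $C$ independent of $r$. Define
$$\theta_r(g)=|(g\Phi)(\operatorname{epi}f)|(U_r),$$
which is a lower semicontinuous function of $g$.

The sets $\operatorname{epi}f_r$ and $s_w\operatorname{epi}f$ agree in $s_wU_r$. Locality of $g\Phi$ therefore gives
$$\sum_{w\in\mathcal G_r}\theta_r(s_w^{-1}g)=\sum_{w\in\mathcal G_r}|(g\Phi)(\operatorname{epi}f_r)|(s_wU_r)\le|(g\Phi)(\operatorname{epi}f_r)|(C).$$
By (4), the right side is bounded independently of $r$ for $g$ in the compact set
$$D=\{s_wg':w\in[0,1]^m,\ g'\in\operatorname{supp}\rho\}.$$
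Integrate over $D$. Since Haar measure is left invariant and $s_w^{-1}D\supset\operatorname{supp}\rho$, we obtain
$$(3r)^{-m}\int_{\operatorname{supp}\rho}\theta_r(g)\,dg\le c$$
with $c$ independent of $r$. Hence
$$|\mu_\rho(f)|(B_r(0))\le|\Psi_\rho(\operatorname{epi}f)|(U_r)\le\int|\rho|\,\theta_r\,dg\le c\,\|\rho\|_\infty(3r)^m .$$
This proves the claim.

### Step 4. The density is a combination of minors

Call a convex function *piecewise quadratic* if its gradient is globally Lipschitz and it agrees with a polynomial of degree at most two near almost every point. By (8), locality and Step 3, every such function satisfies
$$\mu_\rho(f)=F(Jf(y),D^2f(y))\,dy.\tag{9}$$

Let $\xi\ne0$ and $A-\xi\xi^\top\ge0$, and let $q$ be any quadratic polynomial with Hessian $A$. Let $\psi$ be a $1$-periodic $C^1$ function with $\psi''=1$ on $(0,\frac12)$ and $\psi''=-1$ on $(\frac12,1)$. The functions
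$$f_N(y)=q(y)+N^{-2}\psi(N\langle\xi,y\rangle)$$
have Hessians $A\pm\xi\xi^\top$ on alternating slabs of equal width. They are convex and piecewise quadratic, and $Jf_N\to Jq$ uniformly.

Let $N\to\infty$ in (9). By continuity of $\mu_\rho$ and of $F$,
$$F(Jq,A)=\tfrac12F(Jq,A+\xi\xi^\top)+\tfrac12F(Jq,A-\xi\xi^\top).$$
Every $\zeta\in\mathcal J$ occurs as some $Jq(y)$. So $F(\zeta,\cdot)\in\operatorname{Min}(\mathbb R^m)$ by Lemma 1. Its coefficients in a basis are linear combinations of finitely many values $F(\zeta,A_i)$, so they are smooth in $\zeta$.

### Step 5. Conclusion

Identify $\mathcal J$ with $\Sigma_-=\{(x,u)\in\Sigma:u_n<0\}$ by $u=(v,-1)/\sqrt{1+|v|^2}$. For piecewise quadratic $f$, the map $Jf$ parametrizes $\operatorname{Nor}(\operatorname{epi}f)$. Each minor of $D^2f$, multiplied by $dy$, is up to sign the pullback of a monomial $dy_I\wedge dv_{I'}$. By (9) and Step 4, there is thus a smooth $m$-form $\omega$ on $\Sigma_-$ such that
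$$\Psi'_\rho(\operatorname{epi}f,\varphi)=\int_{N(\operatorname{epi}f)}(\varphi\circ\pi)\,\omega\tag{10}$$
for all piecewise quadratic $f$ and all $\varphi\in C_c(\mathbb R^n)$.

Both sides of (10) are continuous under locally uniform convergence of finite convex functions. For the right side, note that the subgradients along a convergent sequence are locally uniformly bounded. So only a compact part of $\Sigma_-$ matters, and there $\omega$ agrees with a smooth form on $\Sigma$.

Piecewise quadratic functions are dense among finite convex functions. Indeed, maxima $f$ of finitely many affine functions are dense. The Moreau envelopes
$$f_\varepsilon(y)=\min_w\Big(f(w)+\frac{|y-w|^2}{2\varepsilon}\Big)$$
are convex, converge to $f$, and have Lipschitz gradients [RW]. The graph of $\nabla f_\varepsilon$ is the image of the graph of $\partial f$ under $(w,v)\mapsto(w+\varepsilon v,v)$. It is therefore a finite union of convex polyhedra, so $\nabla f_\varepsilon$ is piecewise affine. Thus (10) holds for all finite convex $f$.

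Near a boundary point with $\nu_n<0$, a smooth body $K$ coincides with the epigraph of a finite convex function. Hence
$$\Psi'_\rho(K)=P_\omega(x,\nu(x),S_x)\,\mathcal H^m\quad\text{on }\{x\in\partial K:\nu_n(x)<0\}.$$

The same argument applies in every orthonormal coordinate system. It gives a symbol over every open hemisphere of normals. These symbols agree on overlaps, because every $(x,u,S)$ with $S>0$ is realized by an ellipsoid. So they define a global symbol $P$. We have $\Psi'_\rho=\pi_*\Theta_P$ on smooth bodies, and by continuity on all of $\mathcal K^n$. Thus $\rho*\Phi$ is smooth. ∎

## 5. Transitive groups

### Proof of Theorem A in general

Let $(\rho_i)$ be an approximate identity on $\operatorname{Aff}$. By §4, $\Phi_i=\rho_i*\Phi$ is smooth. Denote its data in (3) by $(a_{0,i},a_i,P_i)$.

We first show that these data are bounded in $L^1_{\rm loc}$. By (4), for each compact $C$ the numbers $|\Phi_i(K)|(C)$ are bounded independently of $i$ and $K$. Taking $K=\emptyset$ and $K=\mathbb R^n$ gives the bounds for $a_{0,i}$ and $a_i$.

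Now let $K$ be an ellipsoid. Let $x_K(u)$ be its boundary point with normal $u$, and $S_K(u)$ the shape operator there. Then
$$|\Phi_i(K+t)|(\partial K+t)=\int_{\mathbb S^{n-1}}\frac{|P_i(x_K(u)+t,u,S_K(u))|}{\det S_K(u)}\,du .$$
Integrating over $t$ in large balls shows that the functions $P_i(x,u,S_K(u))$ are bounded in $L^1_{\rm loc}(\Sigma)$.

Given $u_0$, choose finitely many ellipsoids $K$ such that the evaluations at the operators $S_K(u_0)$ form a basis of $\operatorname{Min}(u_0^\perp)^*$. The evaluations at $S_K(u)$ then form a frame for $u$ near $u_0$. So $(P_i)$ is bounded in $L^1_{\rm loc}$.

Let $\rho\in C_c^\infty(G)$. The symbol of $\rho*\Phi_i$ is
$$(\rho*P_i)(\zeta)=\int_G\rho(g)\,g\cdot P_i(g^{-1}\zeta)\,dg,\qquad\zeta\in\Sigma .$$
By transitivity, $(g,\zeta)\mapsto(\zeta,g^{-1}\zeta)$ is a submersion $G\times\Sigma\to\Sigma\times\Sigma$. Integration along its fibres writes $P\mapsto\rho*P$ as an integral operator with a smooth, properly supported kernel. Hence $(\rho*P_i)$ is bounded in $C^\infty$. The same holds for the two volume densities, since $G$ is transitive on $\mathbb R^n$.

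Along a subsequence, the data of $\rho*\Phi_i$ therefore converge in $C^\infty$. Also $(\rho*\Phi_i)(K,\varphi)\to(\rho*\Phi)(K,\varphi)$ by dominated convergence. So $\rho*\Phi$ has the form (3) with the limiting data.

The approximation statement follows from §2.2. Conversely, the defining properties of curvature and support measures pass to such limits. ∎

### Proof of Theorem B

(1) Let $\mathcal V$ be the span of the orbit. The action of $G$ on $\mathcal V$ is continuous, because the evaluations at pairs $(K,\varphi)$ span $\mathcal V^*$. Take $\rho\ge0$ of integral one, supported close to the identity. Then convolution with $\rho$ is an endomorphism of $\mathcal V$ close to the identity, so it is onto. By Theorem A, all elements of $\mathcal V$ are smooth.

(2) The components of a covariant map span a finite-dimensional $G$-invariant space, so they are smooth by (1). By uniqueness of the data, covariance is equivalent to
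$$P(gx,\vartheta u,\vartheta S\vartheta^{-1})=\tau(g)P(x,u,S),\quad a(gx)=\tau(g)a(x),\quad a_0(gx)=\tau(g)a_0(x)$$
for all $g\in G$, where $\vartheta$ is the linear part of $g$.

An equivariant section over a homogeneous space is determined by its value at one point, and every value fixed by the stabilizer extends to a smooth equivariant section. The stabilizers of $(0,e)\in\Sigma$ and $0\in\mathbb R^n$ are $H_e$ and $H$. ∎

## 6. Proof of Theorem C

Let $\kappa_i$ be the eigenvalues of $S$ and $b_i$ corresponding orthonormal eigenvectors. Put $\kappa_I=\prod_{i\in I}\kappa_i$. For $j\in\{0,1\}$, the symbol of $\phi_k^{r,s,j}$ is a positive multiple of
$$x^ru^s\sum_{|I|=m-k}\kappa_I\Big(\sum_{i\notin I}b_i^2\Big)^j .\tag{11}$$
This is classical for $j=0$, and for $j=1$ it is computed at the end of [HS1, §4]. The listed maps have the required properties by [HS1, §§2, 4]; for the volume terms this is immediate.

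Conversely, let $\Phi$ be isometry covariant. The translates of its components depend polynomially on $t$, with degree at most $p$, and rotations act linearly on the components. So Theorem B(1) applies to the isometry group. Hence $\Phi$ has the form (3) with $\mathbb T^p$-valued data.

**Dependence on $x$.** The functions $t\mapsto\sum_rT_r\,t^r$ with $T_r\in\mathbb T^{p-r}$ form a finite-dimensional space $\mathcal V$. The coefficients $T_r$ are determined by the function, since the symmetric algebra has no zero divisors.

Let $K$ be an ellipsoid realizing $(0,u,S)$, and let $\beta_\varepsilon=\partial K\cap B_\varepsilon(0)$. Then
$$P(t,u,S)=\lim_{\varepsilon\to0}\frac{\Phi(K+t,\beta_\varepsilon+t)}{\mathcal H^m(\beta_\varepsilon)} .$$
So $P(\cdot,u,S)\in\mathcal V$ for $S>0$, and hence for all $S$, since $P$ is polynomial in $S$. Thus
$$P=\sum_rx^rP_r(u,S),\qquad P_r(u,\cdot)\in\operatorname{Min}(u^\perp)\otimes\mathbb T^{p-r},$$
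and each $P_r$ is $O(n)$-equivariant.

Using small balls inside or outside $K$, we see in the same way that $a$ and $a_0$ lie in $\mathcal V$, with $O(n)$-invariant coefficients. Such coefficients are multiples of powers of $Q$. Since $\Phi(K)$ is finite, the polynomial $a_0$ is integrable, so it vanishes. The term with $a$ gives the listed volume terms.

**Dependence on $S$.** Fix $u$. Then $P_r(u,S)$ is a sum of terms $u^sR(S)$, where $R$ is an $O(u^\perp)$-equivariant element of $\operatorname{Min}_d(u^\perp)\otimes\mathbb T^{p-r-s}(u^\perp)$. In an eigenbasis of $S$ only principal minors are nonzero. Hence
$$R(S)=\sum_{|I|=d}\kappa_I\,R(\Pi_I),$$
where $\Pi_I$ is the orthogonal projection onto $\operatorname{span}\{b_i:i\in I\}$.

For an orthogonal projection $\Pi$ of rank $d$, view $R(\Pi)$ as a homogeneous polynomial in $w\in u^\perp$. It is invariant under $O(\operatorname{im}\Pi)\times O(\ker\Pi)$, so it is a polynomial in $|w|^2$ and $|w-\Pi w|^2$. On unit vectors it therefore equals $\gamma(|w-\Pi w|^2)$ for a polynomial $\gamma$. By equivariance, $\gamma$ can be chosen independent of $\Pi$.

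If $d\in\{0,m\}$, we may take $\gamma$ constant. If $0<d<m$, let $\Pi'$ be the projection onto $\operatorname{span}(b_3,\dots,b_{d+1})$, and take
$$\xi=b_1\cos\alpha+b_2\sin\alpha,\qquad\Pi=\Pi'+\xi\xi^\top,\qquad w=b_1 .$$
By (5), $\gamma(\sin^2\alpha)$ is a trigonometric polynomial of degree at most two. So $\deg\gamma\le1$.

As tensors, $|w|^2$ is $Q-u^2$, and $|w-\Pi_Iw|^2$ is $\sum_{i\notin I}b_i^2$. Hence $P$ is a linear combination of the symbols (11) multiplied by $Q^l$, with $k=m-d$ and indices as in (1). By equivariance, the coefficients do not depend on $u$.

**Linear independence.** The volume terms are seen in the interior of $K$, where they are clearly independent. Among the other terms, the degrees in $x$ and $S$ separate $r$ and $k$. Now evaluate at $S=\Pi_I$ with $|I|=m-k$. The tensors $Q$ and $u$ are algebraically independent, and so are $Q$, $u$ and $\sum_{i\notin I}b_i^2$ when $0<k<m$. This separates $l$, $s$ and $j$. ∎

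## 7. Proof of Theorem D

We use three basic facts from [SW]: for $\Phi\in\operatorname{Curv}_k$ the measure $\Phi(K)$ is supported in $K$; the space $\operatorname{Curv}_k$ is complete; and $GL(n)=GL(n,\mathbb R)$ acts on it continuously.

### 7.1 Density

Let $\Phi\in\operatorname{Curv}_k$ and $\sigma\in C_c^\infty(GL(n))$. Choose $\chi\in C_c^\infty(\mathbb R^n)$ of integral one. Under $\operatorname{Aff}\cong\mathbb R^n\times GL(n)$, the measure $\chi(t)\,dt\otimes\sigma(h)\,dh$ equals $\rho\,dg$ for some $\rho\in C_c^\infty(\operatorname{Aff})$. Translation invariance gives $\sigma*\Phi=\rho*\Phi$, which is smooth by Theorem A.

Its data satisfy $a_0=a=0$, by the support property and by homogeneity. Its symbol is independent of $x$, so it comes from a translation invariant form. Thus $\sigma*\Phi$ is also smooth in the sense of [SW].

Letting $\sigma$ run through an approximate identity, we find that smooth elements are dense in *every* closed invariant subspace of $\operatorname{Curv}_k$. This proves part 1.

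### 7.2 Reduction of part 2 to algebra

Put $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$ and $V=\mathbb C^n$. Scalar matrices act by scalars on all spaces below, and we write weights as $\mathfrak{gl}_n$-weights.

For $0\le i\le m$, let $C_i^\pm$ be the $(\mathfrak g,O(n))$-module of smooth $O(n)$-finite elements of $\operatorname{Curv}_i^\pm$. Put $Y=C_k^\pm\cap Z_k^\pm$.

Let $Z'\subset Z_k^\pm$ be a closed invariant subspace. Then $Z'\cap Y$ is a submodule of $Y$. It is dense in $Z'$ by §7.1 and the Peter–Weyl theorem. So it suffices to show that $Y$ has no submodules other than $0$ and $Y$.

Let $\operatorname{Val}_i^\pm$ be the space of even or odd, continuous, translation invariant valuations of degree $i$. Following [SW], consider the first moment
$$\mathsf B\Phi(K)=\int x\,d\Phi(K,x).$$
For $\Phi\in Y$, this is a continuous valuation. It is translation invariant because $\Phi(K,\mathbb R^n)=0$. We obtain a module homomorphism
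$$\mathsf B:Y\to X\otimes V,$$
where $X$ is the space of $O(n)$-finite vectors of $\operatorname{Val}_{k+1}^\mp$.

The next lemma is due to [SW]. We give a short proof in the case that we need.

**Lemma 3.** *$\mathsf B$ is injective on $Y$.*

*Proof.* Let $\mathsf B\Phi=0$. Represent a piece of the boundary of a smooth body as the graph of a convex function $f$. There $\Phi$ has density $F(\nabla f,D^2f)$ with respect to $dy$, and $F$ is homogeneous of degree $d=m-k$ in $D^2f$. Let
$$L=\sum F_{ij}\,\partial_i\partial_j+\sum F_{v_i}\,\partial_i$$
be the linearization of this density at $f$, and let $L^*$ be its formal transpose.

The integrals of $1$, $y_i$ and $z$ against $\Phi(K)$ vanish for all $K$. Varying $f$ by compactly supported smooth functions gives
$$L^*1=0,\qquad L^*y_i=0,\qquad L^*f+F=0 .$$
The first two equations say that $L^*$ has no terms of order below two. So $L^*=\sum F_{ij}\partial_i\partial_j$, and Euler's identity gives $L^*f=d\cdot F$. Thus $(d+1)F=0$. So $\Phi$ vanishes on smooth bodies, and hence everywhere. ∎

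### 7.3 Central characters

Let $\chi_i$ be the character by which the centre of $U(\mathfrak g)$ acts on $\Lambda^iV^*$.

**Lemma 4.** *For $0\le i\le m$, the centre of $U(\mathfrak g)$ acts on $C_i^\pm$ by $\chi_i$.*

*Proof.* Put $d=m-i$. The smooth elements of $\operatorname{Curv}_i$ are the sections of a $GL(n)$-homogeneous bundle over $\mathbb S^{n-1}$. Its fibre at $-e_n$ is $E=\operatorname{Min}_d(\mathbb R^m)$. The stabilizer of $-e_n$ consists of the block upper triangular matrices with diagonal blocks $T\in GL(m)$ and $c>0$.

For $g=\operatorname{diag}(T,c)$ we have $g^{-1}\operatorname{epi}f=\operatorname{epi}(c^{-1}f\circ T)$. So $g$ acts on $E$ by
$$(gR)(A)=|\det T|^{-1}R(c^{-1}T^\top AT).$$
Since $\operatorname{diag}(\mathrm{Id},c)$ acts by a scalar, the nilradical of the stabilizer acts trivially. By Lemma 1, $E$ is irreducible with highest weight $(1^d,(-1)^i,-d)$. So $E^*$ has highest weight
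$$\lambda=(1^i,(-1)^d,d).$$

Compose evaluation at $-e_n$ with a highest weight vector of $E^*$. This gives a functional on sections, which is a highest weight vector of weight $\lambda$ in the dual $\mathfrak g$-module. With $\delta=(n-1,\dots,1,0)$,
$$\lambda+\delta=(n,\dots,n-i+1,\ \ n-i-2,\dots,0,\ \ n-i-1).$$
This is a permutation of $(1^i,0^{n-i})+\delta$. By Harish-Chandra's theorem, the centre acts on our functional as it does on $\Lambda^iV$.

The centre commutes with $GL(n)$, and the $GL(n)$-translates of the functional separate sections. So the centre acts on sections as it does on $\Lambda^iV^*$. ∎

### 7.4 Irreducibility

We use two published results.

- **Alesker's irreducibility theorem** [A1, A2]. The representations $\operatorname{Val}_i^\pm$ of $GL(n)$ are admissible and irreducible. Hence $X$ is an irreducible $(\mathfrak g,O(n))$-module.
- **The translation principle** ([BG, Theorem 4.1]; see also [E, Theorem 24.1]). Let $\chi,\chi'$ be the central characters of finite-dimensional irreducible $\mathfrak g$-modules with highest weights $\mu,\mu'$. Suppose that $\mu'-\mu$ is an extremal weight of $V$. Let $\mathcal T(M)$ be the generalized $\chi'$-eigenspace of $M\otimes V$. Then $\mathcal T$ is an equivalence from $\mathfrak g$-modules with generalized central character $\chi$ to those with generalized central character $\chi'$.

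First we determine the central character of $X$. Taking total mass is a homomorphism $C_{k+1}^\mp\to X$. Its image contains the valuation $K\mapsto\int h\,dS_{k+1}(K)$, where $S_{k+1}$ is the area measure and $h\neq0$ is a real spherical harmonic of degree $2$ or $3$, according to parity.

This valuation is nonzero. Indeed, its derivative at $t=0$ along the bodies with support function $1+th$ is a positive multiple of $\int h(\Delta h+mh)\ne0$. By irreducibility the homomorphism is onto. So $X$ has central character $\chi_{k+1}$, by Lemma 4.

The highest weights of $\Lambda^{k+1}V^*$ and $\Lambda^kV^*$ are
$$\mu=(0^{n-k-1},(-1)^{k+1}),\qquad\mu'=(0^{n-k},(-1)^k).$$
Their difference $\mu'-\mu$ is an extremal weight of $V$. So the translation principle applies with $\chi=\chi_{k+1}$ and $\chi'=\chi_k$. In particular, $X'\mapsto\mathcal T(X')$ is a bijection between the $\mathfrak g$-submodules of $X$ and those of $\mathcal T(X)\subset X\otimes V$.

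This bijection commutes with $O(n)$, because $O(n)$ commutes with the centre of $U(\mathfrak g)$. Hence $\mathcal T(X)$ is an irreducible $(\mathfrak g,O(n))$-module. By Lemmas 3 and 4, $\mathsf B$ embeds $Y$ into $\mathcal T(X)$. So $Y$ has no submodules other than $0$ and $Y$. This proves part 2. ∎
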